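\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inc}{\subseteq}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\medskip\noindent\textbullet\ \textsf{#1.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{The volume growth functions of Hilbert geometries}
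\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois and Verovic showed that the volume growth entropy of a plane Hilbert geometry
need not be a limit. We describe the possible behaviours of the volume of balls itself.
In every dimension, each member of an explicit family of functions is the growth function
of a Hilbert geometry up to a bounded factor. Conversely, every growth function belongs to
this family, up to a bounded factor in the plane and up to a power of the logarithm of the
radius in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be an open bounded convex set in $\RR^n$, $n\geq2$. If the line through two
distinct points $p,q\in\cC$ meets $\partial\cC$ at $a$ and $b$, in the order $a,p,q,b$, put
$$
d_\cC(p,q):=\frac12\ln\frac{\norm{q-a}\,\norm{p-b}}{\norm{p-a}\,\norm{q-b}} .
$$
This is the \emph{Hilbert metric}, and $(\cC,d_\cC)$ is called a \emph{Hilbert domain}.
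The metric comes from the Finsler norm $F_\cC(p,v)=\frac12(1/t^-+1/t^+)$, where $t^\pm>0$
and $p\pm t^\pm v\in\partial\cC$. The \emph{Hilbert measure} $\mu_\cC$ has as density at $p$
the volume of the Euclidean unit ball divided by that of the unit ball of $F_\cC(p,\cdot)$.
It is the Hausdorff measure of $d_\cC$ (see \cite[Example~5.5.13]{BBI}).

Assuming $0\in\cC$, we call
$$
V_\cC(R):=\mu_\cC\big(\{p\in\cC : d_\cC(0,p)<R\}\big)
$$
the \emph{growth function} of $\cC$. The lower and upper limits of $\frac1R\ln V_\cC(R)$ are
the lower and upper \emph{volume growth entropies}.

\medskip

Colbois and Verovic \cite{CV} built a plane domain with lower entropy $0$ and upper
entropy~$1$. Non-integer entropy had been found by Berck, Bernig and Vernicos \cite{BBV}.
Vernicos \cite{Ver17} obtained in the plane all pairs of entropies
$0\leq\alpha\leq\beta\leq1$, by constructing domains whose growth function lies between
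constant multiples of $g(R)$ and $R^2g(R)$ for a prescribed increasing function
$g=O(e^R)$.\footnote{Some regularity of $g$ has to be understood there, because
$V_\cC(R+1)/V_\cC(R)$ is bounded for $R\geq 1$.}
In any dimension, $V_\cC(R)$ is at least of order $R^n$ by Vernicos \cite{Ver13}, and at
most of order $e^{(n-1)R}$ by Tholozan \cite{Tho}. Vernicos and Walsh \cite{VW} expressed
both entropies in terms of approximation by polytopes.

\medskip

We address the question behind these results: \emph{which functions are growth functions?}
For $s\in[0,+\infty]$ and $r\in\RR$, define
$$
L_s(r):=e^r\quad\text{if } r\leq s,\qquad\qquad L_s(r):=e^s(1+r-s)\quad\text{if } r\geq s .
$$
This is a Jacobi field for a curvature equal to $-1$ until time $s$ and to $0$ afterwards.
Given a finite Borel measure $\nu$ on $[0,+\infty]^k$, set
$$
a_\nu(r):=\int L_{s_1}(r)\cdots L_{s_k}(r)\dd\nu(s)
\qquad\text{and}\qquad
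G_\nu(R):=\int_0^R a_\nu(r)\dd r .
$$
We refer to the functions $G_\nu$ as \emph{models}.

\begin{maintheorem}
Let $n\geq2$ and $\theta>1$. There is a constant $C=C(n,\theta)$ with the following
properties.
\begin{enumerate}
\item For every probability measure $\nu$ on $[0,+\infty]^{n-1}$, there is a Hilbert domain
$\cC$ in $\RR^n$ with $0\in\cC$ such that
$$
C^{-1}G_\nu(R)\leq V_\cC(R)\leq C\,G_\nu(R)\qquad\text{for all } R\geq1 .
$$
\item For every Hilbert domain $\cC$ in $\RR^n$ with $0\in\cC$, there is a probability
measure $\nu$ on $[0,+\infty]^{n-1}$ such that
$$
C^{-1}G_\nu(R)\leq V_\cC(R)\leq C\,[\ln(R+2)]^{\theta(n-2)}\,G_\nu(R)
\qquad\text{for all } R\geq1 .
$$
\end{enumerate}
\end{maintheorem}

For $n=2$ the answer is therefore complete up to bounded factors. For $n\geq3$ we do not know
whether the logarithm can be removed. It does not appear in any of the following results,
which we obtain along the way.

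\begin{itemize}
\item In the plane, the growth functions are, up to bounded factors, exactly the squares of
the positive, convex, non-decreasing and unbounded functions $\varphi$ for which
$\varphi(R)^2e^{-R}$ is non-increasing (Theorem~\ref{thm:convex}).
\item In every dimension one has
$C^{-1}(R/r)^n\leq V_\cC(R)/V_\cC(r)\leq Ce^{(n-1)(R-r)}$ for $1\leq r\leq R$
(Theorem~\ref{thm:comparison}). The case $r=1$ gives back the two bounds quoted above.
\item In every dimension, all regular functions between $R^n$ and $e^{(n-1)R}$ occur, and so
do all pairs of entropies $0\leq\alpha\leq\beta\leq n-1$. Moreover, a single growth function
can return infinitely often to both $R^n$ and $e^{(n-1)R}$, up to any prescribed factor
tending to infinity (Corollary~\ref{cor:examples}). This is the optimal form of the theorem
of Colbois and Verovic.
\end{itemize}

Point~1 is proved in Section~\ref{sec:realization}. As in \cite{CV} and \cite{Ver17}, we
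approximate a quadric by polytopes whose mesh varies from place to place. To reach all the
models, we also graft lower-dimensional examples at some vertices.

Point~2 is proved in Section~\ref{sec:converse}. The idea is that a direction in which the
spheres have recently expanded must go on expanding at least linearly, as it would in
non-positive curvature. Our substitute for a curvature bound is a family of contractions,
built in Section~\ref{sec:contraction}. A different weak form of non-positive curvature,
along straight lines, was found by Nussbaum and Walsh~\cite{NW}.

\section{Preliminaries}\label{sec:prelim}

\begin{notations}
We put $m:=n-1$. The closed Euclidean unit ball and the Lebesgue measure, in the dimension
given by the context, are denoted by $\BB$ and $|\cdot|$. Unless otherwise stated, constants
depend only on $n$ and $\theta$, and `bounded' means bounded by such a constant when it refers
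to a number. We write $u\lesssim v$ for $u\leq Cv$, and $u\asymp v$ for
$u\lesssim v\lesssim u$. For symmetric convex sets, $E\approx E'$ means
$C^{-1}E\inc E'\inc CE$.

Set $\lambda:=L_0$. This function is convex and log-concave on $\RR$, and
$L_s(r)=e^s\lambda(r-s)$ for finite $s$. Note that $L_s\asymp L_{s'}$ if $|s-s'|\leq1$, and
that on $[0,+\infty)$
\begin{equation}\label{eq:mono}
L_s(r)/(1+r)\ \text{ is non-decreasing},\qquad L_s(r)e^{-r}\ \text{ is non-increasing}.
\end{equation}
\end{notations}

We use the following classical facts (see \cite{Sch}): Blaschke's selection theorem; John's
ellipsoid theorem, which gives $|E|\,|E^\circ|\asymp1$ for a symmetric convex body $E$ and
its polar; the Rogers--Shephard inequality $|S-S|\lesssim|S|$; and the fact that a linear form
which is non-negative on a convex body of $\RR^N$ takes at the centroid at least $1/(N+1)$
times its maximum.

The \emph{Macbeath region} of a Hilbert domain $\cD$ at $p$ is $M(p):=(\cD-p)\cap(p-\cD)$. The
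unit ball of $F_\cD(p,\cdot)$ lies between $M(p)$ and $2M(p)$, so that
$\mathrm{d}\mu_\cD\asymp\mathrm{d}p/|M(p)|$. The first two lemmas translate standard properties
of these regions (see \cite{AM}) into the language of convex functions.

For a convex function $f$ on $\RR^k$ and $r\in\RR$, define
\begin{gather*}
\Delta_vf(x):=f(x+v)+f(x-v)-2f(x),\\
E_r(x):=\{v\in\BB:\Delta_vf(x)\leq e^{-2r}\},\qquad
\sigma_r(U):=\int_U\frac{\mathrm{d}x}{|E_r(x)|}.
\end{gather*}
We write $E^f_r$ and $\sigma^f_r$ if needed. The set $E_r(x)$ is a symmetric convex body. It
depends continuously on $x$, and does not change if an affine function is added to~$f$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item For $t\geq0$ we have $e^{-2t}E_r(x)\inc E_{r+t}(x)\inc E_r(x)$, and hence
$\sigma_r\leq\sigma_{r+t}\leq e^{2kt}\sigma_r$.
\item If $y\in x+\frac18E_r(x)$, then $\frac14E_r(x)\inc E_r(y)\inc4E_r(x)$.
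\end{enumerate}
\end{lemma}

\begin{proof}
Point~1 holds because $v\mapsto\Delta_vf(x)$ is convex and vanishes at $0$. For Point~2,
subtract an affine function so that $f\geq f(x)=0$. Then $f\leq e^{-2r}$ on $x+E_r(x)$. Hence
$\Delta_vf(y)\leq2e^{-2r}$ whenever $y-x$ and $v$ are in $\frac12E_r(x)$, which gives the
first inclusion. That inclusion implies $x-y\in\frac12E_r(y)$, so we can exchange $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:chart}
Let $\gamma\geq1$, and let $\cD$ be a Hilbert domain in $\RR^k\times\RR$ with
$o+\gamma^{-1}\BB\inc\cD\inc o+\gamma\BB$. Let $p=(x,f(x)+e^{-2r})$ with $r\geq0$. Assume that
$f$ is $\gamma$-Lipschitz on $x+\BB$ and that $\cD$ agrees with the open epigraph of $f$ on
$p+\gamma^{-1}\BB$. Then, with constants depending also on $\gamma$, we have
$|d_\cD(o,p)-r|\lesssim1$ and
$$
M(p)\approx\{(v,h): v\in E_r(x),\ |h-\ell(v)|\leq e^{-2r}\},
$$
where the linear form $\ell$ is a subgradient of $f$ at $x$. In particular
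$\mathrm{d}\mu_\cD\asymp\mathrm{d}\sigma_r(x)\dd r$ on the set of such points.
\end{lemma}

\begin{proof}
Put $\eps:=e^{-2r}$. The Euclidean distance from $p$ to $\partial\cD$ is $\asymp\eps$. Since
$\cD$ contains a ball about $o$, so is the distance along the ray from $o$. The three other
lengths in the cross ratio are $\asymp1$, whence the first claim.

A vector $(v,h)$ is in the Macbeath region of the epigraph if and only if the two non-negative
numbers $f(x\pm v)-f(x)\mp\ell(v)$, whose sum is $\Delta_vf(x)$, are less than
$\eps\pm(h-\ell(v))$. So this region is
$\approx\{\Delta_vf(x)\leq\eps,\ |h-\ell(v)|\leq\eps\}$, and it agrees with $M(p)$ on
$\gamma^{-1}\BB$. To conclude, note that both sets in the statement have bounded diameter, so
that each is $\approx$ its intersection with $\gamma^{-1}\BB$.
\end{proof}

The next lemma plays the role of the estimate for triangles in \cite{CV}.

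\begin{lemma}\label{lem:simplex}
Let $S$ be a simplex in $\RR^k$.
\begin{enumerate}
\item If $0<\eps\leq1$ and the convex sets $E(x)$ contain $(S-x)\cap(x-S)$ and $\eps(S-S)$,
then $\int_S|E(x)|^{-1}\dd x\lesssim(1+|\ln\eps|)^k$.
\item Let $0\leq b\leq r$. If $f$ is affine on $S$, if $\operatorname{diam}S\lesssim e^{-b}$,
and if $\Delta_vf(x)\lesssim\norm v^2+e^{-2b}$ for all $x\in S$ and all $v$, then
$\sigma_r(S)\lesssim(1+r-b)^k$.
\end{enumerate}
\end{lemma}

For $b=0$, the last hypothesis holds as soon as $f$ has a bounded Lipschitz constant.

\begin{proof}
By affine invariance and symmetry, we may take $S=\{x_i\geq0,\ \sum x_i\leq1\}$ and integrate
only over $1-\sum x_i\geq1/(k+1)$. There $E(x)$ contains a box $\{|v_i|\leq c(x_i+\eps)\}$,
which gives Point~1. In Point~2 we have $S-S\inc CE_b(x)$, so Point~1 applies to $CE_r(x)$
with $\eps=e^{-2(r-b)}$.
\end{proof}

The last lemma turns a supremum into a sum. It is in the spirit of the discretization of
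concave functions in interpolation theory \cite{BK}.

\begin{lemma}\label{lem:selection}
Fix $T_1,\dots,T_k\geq0$, with $k\leq n$. Consider countably many functions
$F_i=c_i\prod_jL_{s_i-T_j}$ on $[0,+\infty)$, where $c_i>0$ and $\max_jT_j\leq s_i<+\infty$,
and assume that $F:=\sup_iF_i$ is finite. Then there is a finite measure $\pi$ on
$[\max_jT_j,+\infty]$ such that $F\asymp\int\prod_jL_{s-T_j}\dd\pi(s)$.
\end{lemma}

\begin{proof}
First keep only $N$ of the functions, restrict them to $\{0,\dots,N\}$, and let $F$ be their
maximum. Discard those which are nowhere equal to $F$, and for the others choose $x_i$ with
$F_i(x_i)=F(x_i)$. As $\lambda$ is log-concave, all the ratios $F_i/F_{i'}$ are monotone. Hence
the sets $I_i:=\{F_i\geq F/2\}$ are intervals covering $\{0,\dots,N\}$.

Extract a minimal subcover and number it from left to right, so that
$I_i\cap I_{i+2}=\emptyset$. The ratio $F_{i+2}/F_i$ is less than $1/2$ at $x_i$ and more than
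$2$ at $x_{i+2}$. By monotonicity, the first bound persists to the left of $x_i$, and the
second to the right of $x_{i+2}$. Summing two geometric series for each parity of $i$, we get
$F/2\leq\sum F_i\leq8F$ for this subfamily.

This sum corresponds to a measure $\pi_N$, whose mass is the value of the sum at~$0$. A weak
limit point of $(\pi_N)$ has the required property at all integers. This is enough, since all
the functions involved vary by a bounded factor on unit intervals.
\end{proof}

\section{Every model is a growth function}\label{sec:realization}

Point~1 of the Main Theorem will be deduced from the following statement.

\begin{proposition}\label{prop:function}
For every $m\geq0$ there is a constant $K=K_m\geq1$ with the following property. Given a
finitely supported probability measure $\nu$ on $[0,+\infty)^m$, there is a convex
$K$-Lipschitz function $f$ on $\RR^m$ which agrees outside $[-K,K]^m$ with the maximum of at
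most $K$ affine functions, and which satisfies
$$
\sigma^f_r([-K,K]^m)\asymp a_\nu(r)\qquad\text{for all } r\geq0 .
$$
\end{proposition}

We first write $a_\nu$ as a sum, with \emph{integer} coefficients, of delayed functions of
lower dimension. Put $b_k:=k\ln2$.

\begin{lemma}\label{lem:rounding}
Let $m\geq1$ and let $\nu$ be as above. There are integers $N_k\geq0$, almost all zero, with
$N_0\geq1$ and $\sum_k2^{-mk}N_k\leq3$, and finitely supported probability measures $\nu_k$ on
$[0,+\infty)^{m-1}$, such that for $r\geq0$
\begin{equation}\label{eq:rounding}
a_\nu(r)\asymp\sum_{k\geq0}N_k\,\lambda(r-b_k)\,a_{\nu_k}(r-b_k).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, the function $Q(r):=a_\nu(r)/(1+r)^m$ is non-decreasing, and $Q(0)=1$.
Take an interval $[0,\beta_0)$ containing all the coordinates of the atoms of $\nu$. Cut it
into consecutive intervals $I=[\alpha,\beta)$ with $Q(\beta)=2Q(\alpha)$, except that
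$Q(\beta)\leq2Q(\alpha)$ for the last one. Call $I$ \emph{long} if $\beta-\alpha\geq4$. Since
$2\cdot5e^{-4}<1/2$, the non-increasing function $e^{-mr}a_\nu(r)$ is at least halved across
every long interval.

\step{First step}
We move $\min_is_i$ out of the interiors of the long intervals. Let $I$ be long, and let $a_I$
be the part of $a_\nu$ coming from the atoms with $\min_is_i\in I$. For every coordinate
$s_i=\tau\alpha+(1-\tau)\beta\in I$ of such an atom, replace the factor $\lambda(r-s_i)$ by
$\tau\lambda(r-\alpha)+(1-\tau)\lambda(r-\beta)$. Expanding the products, we get a function
$\tilde a_I$ associated with a measure carried by $\{\min_is_i\in\{\alpha,\beta\}\}$.

By convexity $\tilde a_I\geq a_I$, with equality on $[\beta,+\infty)$. For $r\in I$,
\eqref{eq:mono} gives $\tilde a_I(r)\leq(1+r)^mQ(\beta)\leq2a_\nu(r)$. For $r<\alpha$ we have
$$
\tilde a_I(r)=e^{m(r-\alpha)}\tilde a_I(\alpha)\leq2e^{mr}\,e^{-m\alpha}a_\nu(\alpha),
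$$
and these bounds add up to at most $4a_\nu(r)$ over the long intervals to the right of $r$. So
modifying all the long intervals multiplies $a_\nu$ by a factor between $1$ and $7$.

Now round all the coordinates down to multiples of $\ln2$ and normalize the mass. We get a
probability measure $\nu'$ with $a_{\nu'}\asymp a_\nu$. Let $\mathcal Z$ consist of $0$ and of
the $k$ such that $p_k:=2^{mk}\nu'\{\min_is_i=b_k\}$ is positive. Each interval $I$, long or
not, accounts for boundedly many of them, so that
\begin{equation}\label{eq:few}
\#\{k\in\mathcal Z:b_k\leq r\}\lesssim1+\ln Q(r+1)\lesssim Q(r).
\end{equation}

\step{Second step}
By symmetry we may assume that $s_1=\min_is_i$ on the support of $\nu'$. Let $\nu'_k$ be the
conditional law of $(s_i-b_k)_{i\geq2}$ given $s_1=b_k$. Then
$a_{\nu'}(r)=\sum_kp_k\lambda(r-b_k)a_{\nu'_k}(r-b_k)$. For $k\in\mathcal Z$, put
$N_k:=\lfloor p_k\rfloor+1$, and let $N_k\nu_k$ be the sum of $p_k\nu'_k$ and of a mass
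$N_k-p_k$ at the origin. Put $N_k:=0$ for $k\notin\mathcal Z$. The right-hand side of
\eqref{eq:rounding} then exceeds $a_{\nu'}(r)$ by at most
$\sum_{k\in\mathcal Z}\lambda(r-b_k)^m$, which is $\lesssim a_\nu(r)$ by \eqref{eq:few}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:function}]
We use induction on $m$. For $m=0$ both sides are equal to~$1$. Let $m\geq1$, and take $N_k$
and $\nu_k$ from Lemma~\ref{lem:rounding}.

\step{First step: the grafts}
Let $g$ be the function on $\RR^{m-1}$ associated with $\nu_k$, normalized by $g(0)=0$. Put
$K':=K_{m-1}$, $y_0:=(K'+1,\dots,K'+1)$ and $Y:=y_0+[-K',K']^{m-1}$. For
$(y,u)\in\RR^{m-1}\times\RR$, define
$$
\Gamma_k(y,u):=\max\Big\{\norm y_1+|u|,\ c+\frac{g(y-y_0)}{2K'}\Big\},
$$
where the constant $c$ is so large that $h(y):=c+g(y-y_0)/(2K')-\sum y_i$ is at least $1$ on
$Y+\BB$. The convex function $\Gamma_k$ has a bounded Lipschitz constant, and it equals
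$\norm\cdot_1$ outside a cube $[-J,J]^m$, with $J$ a constant. We claim that
\begin{equation}\label{eq:graft}
\sigma_r^{\Gamma_k}([-J,J]^m)\asymp(1+r)\,a_{\nu_k}(r)\qquad\text{for } r\geq0 .
\end{equation}

The complement of $Y\times\RR$ contributes $\lesssim(1+r)^m\leq(1+r)a_{\nu_k}(r)$, by
Lemma~\ref{lem:simplex}. So let $y\in Y$ and, by symmetry, $0\leq u\leq J$. On the unit ball
about such a point, $\Gamma_k$ is given by the formula $\sum y_i+\max\{u,h(y)\}$. Let $\ell$
be a subgradient of $h$ at $y$. For $v=(v',v_m)\in\BB$, put $\tau:=v_m-\ell(v')$ and
$d:=|u-h(y)|$. Since $0\leq h(y\pm v')-h(y)\mp\ell(v')\leq\Delta_{v'}h(y)$, we have
$$
(|\tau|-d)_+\leq\Delta_v\Gamma_k(y,u)\leq(|\tau|-d)_++2\Delta_{v'}h(y).
$$
Moreover $\Delta_v\Gamma_k(y,u)\geq\Delta_{v'}h(y)$ if $u\leq h(y)$. Therefore
$$
|E_r^{\Gamma_k}(y,u)|\gtrsim(d+e^{-2r})\,|E^h_r(y)|,
$$
and the reverse estimate holds if $u\leq h(y)$. Integrating in $u$ gives a factor $\asymp1+r$,
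while $\sigma^h_r(Y)\asymp a_{\nu_k}(r)$ by Point~1 of Lemma~\ref{lem:basic}. This proves
\eqref{eq:graft}.

\step{Second step: the trunk}
Put $t_k:=\sum_{j\geq k}2^{-m(j-k)}N_j$, so that $t_k=N_k+2^{-m}t_{k+1}$ and $1\leq t_0\leq3$.
Call $k$ \emph{active} if $t_k\geq1$. Let $\Lambda$ be a large constant, and let $D_k$ and
$D'_k$ be the cubes centred at $0$ with half-sides
$$
\Lambda2^{-k}(t_k^{1/m}+1)\qquad\text{and}\qquad\Lambda2^{-k}(t_k^{1/m}+3/4).
$$
Then $D_{k+1}\inc D'_k\inc D_k$, with margins at least $\Lambda2^{-k-2}$, and
\begin{equation}\label{eq:shell}
|D'_k\setminus D_{k+1}|\geq(2\Lambda2^{-k})^mN_k .
\end{equation}
Let $X$ be the union of the sets $X_k:=2^{-k}\ZZ^m\cap D_k$ over all active $k$, and define
$$
f_0(x):=\max_{\xi\in X}\big(2\langle x,\xi\rangle-\norm\xi^2\big)
=\norm x^2-\operatorname{dist}(x,X)^2 .
$$

If $k$ is active, then $\operatorname{dist}(\cdot,X)\leq\sqrt m\,2^{-k}$ on $D_k$. It follows
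that a point $\xi\in X\cap D_{k+1}$ cannot be nearest to a point $x\notin D'_k$. Indeed, it
would also be nearest to the point of $[\xi,x]$ at distance $2\sqrt m\,2^{-k}$ from $\xi$,
which lies in $D_k$. In particular, outside $D'_0$ the maximum defining $f_0$ may be taken over
$X_0$, which has boundedly many points.

Let $k<l$ be consecutive active integers. The nearest points to $x\in D'_k\setminus D'_l$ are
within $\sqrt m\,2^{-k}$ of $x$ and belong to $2^{-k}\ZZ^m\cup X_l$. Either $l=k+1$, or
$t_l\leq2^mt_{l-1}<2^m$ and $X_l$ has boundedly many points. In both cases, boundedly many
points of $X$ are involved on the part of $D'_k\setminus D'_l$ lying in a given cube of the
grid $2^{-k}\ZZ^m$. Hence
\begin{equation}\label{eq:triang}
\begin{array}{c}
D'_k\setminus D'_l\ \text{ splits into }\lesssim t_k\text{ simplices}\\
\text{of diameter }\lesssim2^{-k}\text{ on which }f_0\text{ is affine.}
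\end{array}
\end{equation}
For the last active $k$, the same holds for the whole of $D'_k$.

\step{Third step: grafting}
By \eqref{eq:shell} and the size of the margins, for $\Lambda$ large we can choose $N_k$ cubes
of the grid $2^{-k}\ZZ^m$ inside $D'_k$, at distance at least $\sqrt m\,2^{-k}$ from $D_{k+1}$.
On such a cube, with centre $\zeta$, the nearest points of $X$ are vertices of the cube. So
$f_0$ is there the sum of an affine function and of $2^{-k}\norm{x-\zeta}_1$. Replace this last
term by
$$
\kappa4^{-k}\,\Gamma_k\big(2^k(x-\zeta)/\kappa\big),
$$
where $\kappa>0$ is a small constant. This changes $f_0$ only on
$Z:=\zeta+\kappa2^{-k}[-J,J]^m$, where it increases it by $\lesssim\kappa4^{-k}$. We choose
$\kappa$ so that $Z+\kappa2^{-k}\BB$ lies in the concentric cube of side $2^{-k-1}$, and so that
the increase is at most $4^{-k-2}$.

Doing so on all the chosen cubes gives a convex function $f$, with a bounded Lipschitz
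constant, such that $f_0\leq f\leq\norm\cdot^2$. Consequently, for $k$ active and $x\in D'_k$,
\begin{equation}\label{eq:parab}
\Delta_vf(x)\leq2\norm v^2+2m4^{-k}\quad\text{for all } v,
\end{equation}
whereas $\Delta_vf(x)\geq6m4^{-k}$ if $\norm v=2\sqrt m\,2^{-k}$. Thus
\begin{equation}\label{eq:round}
E_{b_k}(x)\approx2^{-k}\BB\qquad\text{on } D'_k .
\end{equation}
For $x\in Z$ and $r\geq b_k$, it follows that $E_r(x)\approx E_r(x)\cap\kappa2^{-k}\BB$.
Rescaling, and using \eqref{eq:graft} with Point~1 of Lemma~\ref{lem:basic}, we get
\begin{equation}\label{eq:Z}
\sigma_r(Z)\asymp\lambda(r-b_k)\,a_{\nu_k}(r-b_k)\qquad\text{for } r\geq b_k .
\end{equation}

\step{Fourth step: counting}
Choose the constant $K$ large, with $D_0\inc[-K,K]^m$. Fix $r\geq0$ and let $\Sigma$ be the sum
in \eqref{eq:rounding}. Its term of index $k$ is at least $N_k\lambda(r-b_k)^m$, with equality
if $b_k>r$.

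We first show that $\sigma_r([-K,K]^m)\gtrsim\Sigma$. The terms with $b_k\leq r$ are provided
by \eqref{eq:Z}. If $k$ is the first integer with $b_k>r$, the other terms add up to at most
$t_k$. If $k$ is active, then $t_k\asymp\sigma_{b_k}(D'_k)\asymp\sigma_r(D'_k)$ by
\eqref{eq:round}. Otherwise $t_k<1\lesssim\sigma_r([-K,K]^m)$.

Conversely, the cubes $Z$ with $b_k\leq r$ contribute $\lesssim\Sigma$ by \eqref{eq:Z}, and the
complement of $D'_0$ contributes $\lesssim(1+r)^m\leq\Sigma$ by Lemma~\ref{lem:simplex}. If
there is a first active $l$ with $b_l>r$, then \eqref{eq:parab} gives
$|E_r(x)|\gtrsim e^{-mr}$ on $D'_l$, so that
$\sigma_r(D'_l)\lesssim t_le^{m(r-b_l)}\leq\Sigma$. Finally, \eqref{eq:triang} remains true for
$f$ once the cubes $Z$ are removed. By \eqref{eq:parab} and Lemma~\ref{lem:simplex}, what is
left therefore contributes at most a constant times
\begin{align*}
\sum_{b_k\leq r}t_k\lambda(r-b_k)^m
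&=\sum_jN_j\sum_{k\leq j,\ b_k\leq r}e^{-m(b_j-b_k)}(1+r-b_k)^m\\
&\lesssim\sum_jN_j\lambda(r-b_j)^m\leq\Sigma .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Point~1 of the Main Theorem]
Assume first that $\nu$ is finitely supported in $[0,+\infty)^m$. Take $f$ from
Proposition~\ref{prop:function}, normalized by $f(0)=-1$, and a constant $z_0$ exceeding $f+2$
on $[-K-2,K+2]^m$. The domain
$$
\cC:=\{(x,z):\norm x_\infty<K+2,\ f(x)<z<z_0\}
$$
lies between two balls about $0$ of constant radii. In particular $V_\cC(1)\asymp1$.

By Lemma~\ref{lem:chart}, the contribution to $V_\cC(R)$ of the set
$\{\norm x_\infty\leq K,\ z\leq f(x)+1\}$ is $\lesssim G_\nu(R+C)$, and it is
$\gtrsim G_\nu(R-C)$ if $R\geq C$. The set $\{\norm x_\infty\leq K,\ f(x)+1<z<z_0-1\}$ has
bounded measure. The rest of $\cC$ splits into boundedly many simplices $S$. Since $M(p)$
contains $ce^{-2R}\BB$ when $d_\cC(0,p)<R$, Lemma~\ref{lem:simplex} applied to
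$\overline{M(p)}+e^{-2R}(S-S)$ shows that they contribute $\lesssim R^n\lesssim G_\nu(R)$.
Hence $V_\cC\asymp G_\nu$ on $[1,+\infty)$.

An arbitrary $\nu$ is a weak limit, on the compact space $[0,+\infty]^m$, of such measures
$\nu_i$, and then $G_{\nu_i}\to G_\nu$ pointwise. A subsequence of the corresponding domains
$\cC_i$ converges to a domain $\cC$ for the Hausdorff distance. Distances and densities
converge uniformly on compact subsets of $\cC$, so that $V_{\cC_i}(R)\to V_\cC(R)$. As the
constants do not depend on $i$, the result follows.
\end{proof}

\section{Hilbert domains can be contracted}\label{sec:contraction}

The maps constructed here play the part of the homotheties of a normed space.

\begin{proposition}\label{prop:contraction}
Let $\cD$ be a Hilbert domain in $\RR^k$, let $o\in\cD$, and let $0<s\leq1$. There is a
surjective map $\Phi:\cD\to\cD$ such that, for all $p,p'\in\cD$,
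\begin{enumerate}
\item $d_\cD(\Phi(p),\Phi(p'))\leq(k+2)\,s\,d_\cD(p,p')$,
\item $d_\cD(o,\Phi(p))\geq s\,d_\cD(o,p)-\frac12\ln(k+2)$, and
\item if $o+\gamma^{-1}\BB\inc\cD\inc o+\gamma\BB$, then $\Phi(p)\in cp+(1-c)\overline\cD$,
where $c:=1/((k+2)(1+\gamma^2))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\cD$ with $\cD\times\{1\}\inc\RR^{k+1}$, and let $\cK$ be the closed cone that it
generates. Let $y$ range over the non-zero linear forms that are non-negative on $\cK$.
Recall Birkhoff's formula
$$
2d_\cD(p,p')=\max_y\ln\frac{y(p')}{y(p)}-\min_y\ln\frac{y(p')}{y(p)},
$$
whose right-hand side does not change if $p$ and $p'$ are rescaled. For $p$ in the interior of
$\cK$, consider the convex body
$$
Q_s(p):=\{z\in\cK: y(z)\leq y(o)^{1-s}y(p)^s\ \text{ for all } y\}.
$$
Let $\Phi_s(p)$ be the point of $\cD$ on the ray through the centroid of $Q_s(p)$. It depends
only on the ray through $p$. We show that $\Phi:=\Phi_s$ is suitable.

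\step{Point 1}
Put $d:=d_\cD(p,p')$, and rescale $p'$ so that $e^{-d}\leq y(p')/y(p)\leq e^d$ for all $y$.
Then $e^{-sd}Q_s(p)\inc Q_s(p')\inc e^{sd}Q_s(p)$. Hence the ratio of the integrals of any $y$
over $Q_s(p')$ and over $Q_s(p)$ lies between $e^{-(k+2)sd}$ and $e^{(k+2)sd}$. We conclude by
Birkhoff's formula.

\step{Point 2}
For $p\in\cD$, let $\hat p=\tau p$ be such that $\max_yy(\hat p)/y(o)=1$. Then
$\hat p\in Q_s(\hat p)$, so that the centroid $b$ of $Q_s(\hat p)$ satisfies
\begin{equation}\label{eq:centroid}
\frac{y(\hat p)}{k+2}\leq y(b)\leq y(o)^{1-s}y(\hat p)^s\leq y(o)\qquad\text{for all } y .
\end{equation}
Thus $\max_yy(b)/y(o)\geq1/(k+2)$ and $\min_yy(b)/y(o)\leq e^{-2s\,d_\cD(o,p)}$.

\step{Point 3}
We have $o-p/(1+\gamma^2)\in\cK$, which means that $\tau\geq1/(1+\gamma^2)$. By
\eqref{eq:centroid}, the last coordinate of $b$ is at most $1$, and so
$y(\Phi(p))\geq y(b)\geq c\,y(p)$ for all $y$. Hence $\Phi(p)-cp$ is a point of $\cK$ with last
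coordinate $1-c$.

\step{Surjectivity}
The body $Q_1(p)=\cK\cap(p-\cK)$ is symmetric about $p/2$, so $\Phi_1$ is the identity. The
argument of Point~1 shows that $\Phi_t(p)$ is continuous in $(t,p)$, and the homotopy
$(\Phi_t)_{s\leq t\leq1}$ is proper by Point~2. So $\Phi_s$ has degree one, and it is onto.
\end{proof}

Since $\mu_\cD$ is the Hausdorff measure, Point~1 and surjectivity give
\begin{equation}\label{eq:jac}
\mu_\cD(S)\leq((k+2)s)^k\,\mu_\cD(\Phi^{-1}(S))\qquad\text{for every Borel set } S\inc\cD .
\end{equation}

\section{Every growth function is close to a model}\label{sec:converse}

We begin with two lemmas about an arbitrary convex function $f$ on $\RR^m$. For $\rho\leq r$
and $1\leq k\leq m$, let $\delta_k(x;\rho,r)$ be the least $\delta$ such that
$$
E_r(x)\cap H\inc\delta E_\rho(x)\qquad\text{for some $k$-dimensional subspace } H .
$$
It is small when at least $k$ directions have expanded between the times $\rho$ and $r$. We
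have $\delta_1\leq\dots\leq\delta_m\leq1$, and all are equal to $1$ if $\rho=r$. Each
$\delta_k$ is continuous in $x$, non-decreasing in $\rho$ and non-increasing in $r$.

Given $x_0$ and $\rho$, John's theorem provides affine coordinates centred at $x_0$ in which
$32\BB\inc E_\rho(x_0)\inc32\sqrt m\,\BB$. We call the unit ball $\BB$ of these coordinates a
\emph{$\rho$-cell}, and $2\BB$ its double. Let $g$ be obtained from $e^{2\rho}f$ by subtracting
a supporting affine function at $x_0$. Then $0\leq g\leq1$ on $32\BB$. Defining $E^g_t$ in the
new coordinates, we get from Lemma~\ref{lem:basic}, for $x\in2\BB$ and $t\geq0$,
\begin{equation}\label{eq:cell}
8\BB\inc E_\rho(x)\inc128\sqrt m\,\BB,\qquad
E^g_t(x)=E_{\rho+t}(x)\cap\BB\approx E_{\rho+t}(x).
\end{equation}
So $\sigma_{\rho+t}\asymp\sigma^g_t$ on $2\BB$, and $\sigma_\rho(\BB)\asymp1$.

\emph{Any compact set $U$ is covered by finitely many $\rho$-cells centred in $U$ whose doubles
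have bounded overlap.} Indeed, for a small constant $c$, take a maximal family of points
$x_i\in U$ such that the sets $x_i+cE_\rho(x_i)$ are disjoint. By Lemma~\ref{lem:basic}, the
sets $x_i+17cE_\rho(x_i)$ cover $U$, and they lie in the corresponding cells. If a point $y$ is
in the double of the $i$-th cell, then $x_i+cE_\rho(x_i)$ lies in $y+E_\rho(y)$ and has volume
$\gtrsim|E_\rho(y)|$. This bounds the overlap.

We shall slice cells by coordinate subspaces. Let $E:=E^g_t(x)$, with $x\in2\BB$. By
\eqref{eq:cell}, the semi-axes of the John ellipsoid of $E$, in increasing order, are
comparable to the numbers $\delta_j=\delta_j(x;\rho,\rho+t)$. As $E\inc\BB$ and central sections
are the largest ones,
\begin{equation}\label{eq:slice1}
|E|\lesssim|E\cap H|\qquad\text{for every subspace } H .
\end{equation}
By the Cauchy--Binet formula, there is a $k$-dimensional \emph{coordinate} subspace $H$ whose
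orthogonal projection onto the span of the $k$ shortest axes has an inverse of bounded norm.
For this subspace,
\begin{equation}\label{eq:slice2}
E\cap H\inc C\delta_k\BB\qquad\text{and}\qquad
|E\cap H|\lesssim\delta_1\cdots\delta_k\asymp\frac{|E|}{\delta_{k+1}\cdots\delta_m}.
\end{equation}
Note that $E\cap H$ is the set $E_t(x)$ associated with the restriction of $g$ to $x+H$.

\medskip

The first lemma says that $k$ expanding directions produce an exponential rate of at most $k$.
For $k=m$ it is a local form of the known entropy bound \cite{Tho,VW}. The proof combines a
polarity argument, as in \cite{AAFM}, with Minty's change of variables~\cite{Min}.

\begin{lemma}\label{lem:past}
Let $0\leq k\leq m$, $\rho\leq r$ and $\delta>0$. Let $U$ be a compact set on which
$\delta_{k+1}(\cdot\,;\rho,r)\geq\delta$ (there is no condition if $k=m$), and put
$U^+:=\bigcup_{x\in U}(x+\frac18E_\rho(x))$. Then
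$\sigma_r(U)\lesssim e^{k(r-\rho)}\sigma_\rho(U^+)$, with a constant depending also on $\delta$.
\end{lemma}

\begin{proof}
The $\rho$-cells covering $U$ lie in $U^+$, so their number is $\lesssim\sigma_\rho(U^+)$. It
remains to prove that $\sigma^g_t(U\cap\BB)\lesssim e^{kt}$ in each of them, where $t:=r-\rho$.
For $k=0$ this is clear. For $k\geq1$, by \eqref{eq:slice2} and Fubini's theorem, it is enough
to show that $\sigma^g_t(\BB)\lesssim e^{kt}$ for every convex function $g$ on $\RR^k$ with
$0\leq g\leq1$ on $8\BB$.

Put $\eps:=e^{-2t}$ and, for $x\in\BB$,
$$
P(x):=\{y\in\RR^k: g(x')\geq g(x)+\langle y,x'-x\rangle-\eps\ \text{ for all } x'\in2\BB\}
\inc2\BB .
$$
Let $y_0$ be a subgradient of $g$ at $x$, and let $S$ be the set of the $v\in2\BB-x$ such that
$g(x+v)-g(x)-\langle y_0,v\rangle\leq\eps$. By convexity, $P(x)$ contains $y_0+\eps S^\circ$.
Since $S\cap(-S)\inc2E_t(x)$, the body $S^\circ-S^\circ$ contains $\frac12E_t(x)^\circ$.
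Therefore $|P(x)|\gtrsim\eps^k/|E_t(x)|$.

On the other hand, if $y\in P(x)$ and $y'\in P(x')$, then $\langle y-y',x-x'\rangle\geq-2\eps$.
So $x+y=x'+y'$ implies $\norm{x-x'}^2\leq2\eps$. Using the variables $x$ and $x+y\in3\BB$, we
get $\int_\BB|P(x)|\dd x\lesssim\eps^{k/2}$. Hence $\sigma^g_t(\BB)\lesssim\eps^{-k/2}=e^{kt}$.
\end{proof}

The second lemma says that $k$ directions which have expanded force a further growth of
degree~$k$.

\begin{lemma}\label{lem:future}
There are constants $\delta_*\in(0,1)$ and $C_*\geq1$ with the following property. Let
$1\leq k\leq m$ and $\rho+1\leq r\leq R$, and let $U$ be a compact set on which
$\delta_k(\cdot\,;\rho,r)\leq\delta_*$. Then there is a compact set $U'$ with
$$
\sigma_R(U')\gtrsim\Big(\frac{R-\rho}{r-\rho}\Big)^k\sigma_r(U),
$$
such that for every $x'\in U'$ there is $x\in U$ with $x'\in x+\frac18E_\rho(x)$ and
$E_R(x')\inc C_*E_r(x)$.
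\end{lemma}

\begin{proof}
Put $w:=r-\rho$ and $t:=R-\rho$.

\step{First step}
We make some reductions. By bounded overlap, we may assume that $U$ lies in a $\rho$-cell,
provided that we find $U'$ in its double. From now on we work with the function $g$ of this
cell.

Split $U$ according to the largest $j\geq k$ such that $\delta_j\leq\delta_*$, and according to
the $j$-dimensional coordinate subspace $H$ given by \eqref{eq:slice2}. There are boundedly
many parts, so we may replace $U$ by a compact subset of one of them. We may also replace $k$
by $j$, which strengthens the claim. Then, for all $x\in U$,
\begin{equation}\label{eq:reduced}
E_w(x)\cap H\inc C\delta_*\BB\qquad\text{and}\qquad|E_w(x)\cap H|\lesssim|E_w(x)|,
\end{equation}
where only the second constant depends on $\delta_*$. As $E_w(x)$ contains
$\frac12e^{-2w}\BB$, we also have $e^{-2w}\leq2C\delta_*$.

\step{Second step}
We define $U'$. Let $c$ be the constant of Proposition~\ref{prop:contraction} in dimension
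$k+1$ with $\gamma=5$. Let $U'$ be the set of the $x'$ for which there are $x\in U$ and
$x''\in8\BB$ with
\begin{equation}\label{eq:desc}
\begin{gathered}
\norm{x'-x}\leq1,\qquad x=cx'+(1-c)x'',\\
cg(x')+(1-c)g(x'')\leq g(x)+e^{-2w}.
\end{gathered}
\end{equation}
This set is compact, and $U\inc U'\inc2\BB$. By convexity, \eqref{eq:desc} implies
$\Delta_{cv}g(x)\leq c\,\Delta_vg(x')+2e^{-2w}$, so that $\frac c3E_t(x')\inc E_w(x)$. In view
of \eqref{eq:cell}, the points of $U'$ have the required properties.

\step{Third step}
We estimate its measure. By \eqref{eq:slice1}, \eqref{eq:reduced} and Fubini's theorem, it is
enough to prove $\sigma_t(U')\gtrsim(t/w)^k\sigma_w(U)$ after restricting everything to a
translate of $H$ which meets $U$. We identify this translate with $\RR^k$ by orthogonal
projection onto $H$. Let $C_1$ be a large constant. If $t\leq C_1w$, the estimate follows from
$U\inc U'$. So assume that $s:=C_1w/t<1$.

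Consider the Hilbert domain
$$
\cD:=\{(x,z)\in\RR^k\times\RR:\norm x<4,\ g(x)<z<3\},\qquad o:=(0,2),
$$
and the map $\Phi$ of Proposition~\ref{prop:contraction}. Lemma~\ref{lem:chart} applies at the
points $p(x,u):=(x,g(x)+e^{-2u})$ with $\norm x\leq2$ and $u\geq0$. Hence the set
$$
S:=\{p(x,u):x\in U,\ w\leq u\leq2w\}
$$
satisfies $\mu_\cD(S)\gtrsim w\,\sigma_w(U)$.

Suppose that $\Phi(p')=p=p(x,u)\in S$. Then $p=cp'+(1-c)p''$ with $p''\in\overline\cD$. The
point $p-c(p'-p)=cp+(1-c)p''$ is in $\cD$, so that $c(p'-p)\in M(p)$. By Lemma~\ref{lem:chart}
and the first step, the diameter of $M(p)$ is at most $\delta_*$ times a constant which does
not depend on $\delta_*$. We fix $\delta_*$ so small that this forces $p'=p(x',u')$ with
$\norm{x'-x}\leq1$ and $u'\geq0$. Then \eqref{eq:desc} holds, and $x'\in U'$. Moreover, Point~2
of Proposition~\ref{prop:contraction} gives $u'\leq(2w+C)/s+C$. This is at most $t$ if $C_1$ is
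large enough, because $w\geq1$ and $t\geq C_1$.

We have thus shown that
$\mu_\cD(\Phi^{-1}(S))\lesssim\int_0^t\sigma_u(U')\dd u\leq t\,\sigma_t(U')$. Now
\eqref{eq:jac} yields $w\,\sigma_w(U)\lesssim(w/t)^{k+1}\,t\,\sigma_t(U')$, as required.
\end{proof}

We return to a Hilbert domain $\cC$ in $\RR^n$ with $0\in\cC$. By Benz\'ecri's theorem
\cite{Ben}, the projective group acts cocompactly on pointed properly convex domains. We may
therefore assume that $4n\BB\inc\cC\inc C\BB$.

In any orthonormal coordinates $(x,z)\in\RR^m\times\RR$, the lower boundary of $\cC$ over
$3n\BB$ is the graph of a convex function with a bounded Lipschitz constant. Extend it to a
convex function $f$ on $\RR^m$. Choose boundedly many such \emph{charts} $f$ whose graphs over
$\frac12\BB$ cover $\partial\cC$, and put
$$
A(r):=\sum_f\sigma_r^f(\BB).
$$
This function is non-decreasing, with $A(0)\asymp1$ and $A(r+1)\lesssim A(r)$.
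Lemma~\ref{lem:chart} applies in each chart for $x\in2n\BB$ and $r\geq0$, and the points with
$x\in\BB$ cover a neighbourhood of constant width of $\partial\cC$ in $\cC$. Hence
\begin{equation}\label{eq:VA}
V_\cC(R)\asymp\int_0^RA(r)\dd r\quad(R\geq1),\qquad
\sigma^f_r(2n\BB)\lesssim A(r)\quad(r\geq0).
\end{equation}
For the second estimate, compare both sides with the measure of the annulus
$\{|d_\cC(0,\cdot)-r|\leq C\}$.

\begin{theorem}\label{thm:comparison}
For every Hilbert domain $\cC$ in $\RR^n$ with $0\in\cC$ and all $1\leq r\leq R$,
$$
\Big(\frac Rr\Big)^n\lesssim\frac{V_\cC(R)}{V_\cC(r)}\lesssim e^{(n-1)(R-r)} .
$$
\end{theorem}

\begin{proof}
Put $s:=(r+\frac12\ln(n+2))/R$. If $s>1$, the first inequality is trivial. Otherwise, the
preimage under $\Phi$ of the ball of radius $r$ about $o=0$ lies in the ball of radius $R$, and
we apply \eqref{eq:jac}.

Lemma~\ref{lem:past} with $k=m$ and \eqref{eq:VA} give $A(u)\lesssim e^{m(u-r)}A(r)$ for
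$u\geq r$. Integrating over $[r,R]$ and using $A(r)\lesssim V_\cC(r)$, we get the second
inequality.
\end{proof}

For $1\leq r\leq R/2$ we deduce that $rA(r)\lesssim V_\cC(2r)\lesssim(r/R)^nR\,A(R)$. As $A$ is
non-decreasing, it follows that
\begin{equation}\label{eq:Amono}
A(R)\gtrsim(R/r)^mA(r)\qquad\text{for all } 1\leq r\leq R .
\end{equation}

We now iterate the two lemmas. Fix $\delta:=\delta_*(4C_*)^{-m}$.

\begin{proposition}\label{prop:chain}
Let $f$ be a chart, let $r\geq1$, and let $U\inc\BB$ be a Borel set.
\begin{enumerate}
\item If $r\geq\rho_1\geq\dots\geq\rho_m\geq0$, and if $\delta_j(\cdot\,;\rho_j,r)\geq\delta$ on
$U$ for all $j$, then
$$
A(R)\gtrsim\sigma_r(U)\prod_{j=1}^me^{-(\rho_j-R)_+}\qquad\text{for } 0\leq R\leq r .
$$
\item If $1\leq W_1\leq\dots\leq W_m$, and if $\delta_j(\cdot\,;r-W_j,r)\leq\delta$ on $U$ for
all $j$ such that $W_j\leq r$, then
$$
A(r+t)\gtrsim\sigma_r(U)\prod_{j=1}^m(1+t/W_j)\qquad\text{for } t\geq0 .
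$$
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses pass to the closure of $U$, so we may assume that $U$ is compact. Each step
below moves points by at most $1/8$. All the sets thus remain in $2n\BB$, where \eqref{eq:VA}
applies.

\step{Point 1}
Replacing $\rho_j$ by $\max\{\rho_j,R\}$, we may assume that $\rho_m\geq R$. Put $\rho_0:=r$,
$\rho_{m+1}:=R$, $U_0:=U$ and $U_{k+1}:=\bigcup_{x\in U_k}(x+\frac18E_{\rho_{k+1}}(x))$. By
Lemma~\ref{lem:basic} and induction, we have
$\delta_j(\cdot\,;\rho_j,\rho_k)\geq16^{-k}\delta$ on $U_k$ for all $j>k$. So
Lemma~\ref{lem:past} gives
$$
\sigma_{\rho_k}(U_k)\lesssim e^{k(\rho_k-\rho_{k+1})}\sigma_{\rho_{k+1}}(U_{k+1})
\qquad\text{for } 0\leq k\leq m .
$$
It remains to note that $\sum_{k=0}^mk(\rho_k-\rho_{k+1})=\sum_{j=1}^m(\rho_j-R)$.

\step{Point 2}
Assume first that $t\leq r$. Let $l$ be the number of indices $j$ with $W_j\leq t$. Put
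$\tau_k:=W_k$ for $k\leq l$, and $\tau_{l+1}:=t$. Starting from $U_1:=U$, define $U_{k+1}$ for
$1\leq k\leq l$ by applying Lemma~\ref{lem:future} to $U_k$ and to the three times $r-\tau_k$,
$r+\tau_k$ and $r+\tau_{k+1}$. This is legitimate, because Lemmas~\ref{lem:basic}
and~\ref{lem:future} show by induction that
$$
\delta_j(\cdot\,;r-\tau_j,r+\tau_k)\leq(4C_*)^{k-1}\delta\leq\delta_*
\quad\text{on } U_k\quad\text{for } k\leq j\leq l .
$$
We obtain
$$
A(r+t)\gtrsim\sigma_r(U)\prod_{k=1}^l\Big(\frac{\tau_{k+1}}{\tau_k}\Big)^k
=\sigma_r(U)\prod_{j=1}^l\frac t{W_j},
$$
which is the claim. If $t>r$, then $A(r+t)\gtrsim(t/r)^mA(2r)$ by \eqref{eq:Amono}, and we
conclude from the case $t=r$.
\end{proof}

\begin{proof}[Proof of Point~2 of the Main Theorem]\leavevmode

\step{First step}
We sort the points by their past. Fix a chart $f$ and an integer $r\geq1$. For $x\in\BB$, let
$w_j(x)$ be the largest integer $w\in[0,r]$ such that $\delta_j(x;r-w,r)\geq\delta$. Then
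$w_1\leq\dots\leq w_m$. Put $T_1:=0$ and, for $j\geq2$, let $T_j$ be the largest element of
$\{0,1,2,4,8,\dots\}$ with $2T_j\leq w_j(x)$. Thus $w_j(x)\leq4T_j+1$ for $j\geq2$. We call
$T=(T_1,\dots,T_m)$ the \emph{type} of $x$ at time $r$, and we denote by $A_{f,T}(r)$ the
$\sigma_r$-measure of the set of points of type $T$. So $A(r)=\sum_{f,T}A_{f,T}(r)$.

\step{Second step}
We treat one type. Assume that $A_{f,T}(r)>0$, and let $W\in[0,r]$ be a median of $w_1$ for the
restriction of $\sigma_r$ to the points of type $T$. Put
$$
\rho_j:=r-W/2-T_j\geq0\qquad\text{and}\qquad W_j:=W+4T_j+2\leq4(1+r-\rho_j).
$$
The points of type $T$ with $w_1\geq W$ satisfy $w_j\geq W/2+T_j$ for all $j$, so Point~1 of
Proposition~\ref{prop:chain} applies to them. Those with $w_1\leq W$ satisfy $w_j+1\leq W_j$
for all $j$, so Point~2 applies to them. Both sets have measure at least $A_{f,T}(r)/2$.

Now $L_{\rho_j}(R)/L_{\rho_j}(r)$ is at most $e^{-(\rho_j-R)_+}$ for $R\leq r$, and it equals
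$1+t/(1+r-\rho_j)$ for $R=r+t\geq r$. Therefore
$$
F_r(R):=A_{f,T}(r)\prod_{j=1}^m\frac{L_{\rho_j}(R)}{L_{\rho_j}(r)}\lesssim A(R)
\qquad\text{for all } R\geq0,
$$
while $F_r(r)=A_{f,T}(r)$. When $r$ varies and $f$ and $T$ stay fixed, the functions $F_r$ form
a family as in Lemma~\ref{lem:selection}. We get a finite measure $\nu_{f,T}$ on
$[0,+\infty]^m$ such that
$$
A_{f,T}(r)\lesssim a_{\nu_{f,T}}(r)\lesssim A(r)\qquad\text{for all integers } r\geq1 .
$$

\step{Third step}
We add up the types. The weights $c_T:=\prod_{j=2}^m[\ln(T_j+2)]^{-\theta}$ have a finite sum
because $\theta>1$. The types that occur at time $r$ satisfy
$c_T\geq[\ln(r+2)]^{-\theta(m-1)}$. So the measure $\nu:=\sum_{f,T}c_T\nu_{f,T}$ satisfies
$$
a_\nu(r)\lesssim A(r)\lesssim[\ln(r+2)]^{\theta(n-2)}\,a_\nu(r)
$$
for all integers $r\geq1$, and hence for all real $r\geq0$. Its mass $a_\nu(0)$ is $\asymp1$,
so we may normalize it. Integrating and using \eqref{eq:VA} completes the proof.
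\end{proof}

\section{Growth may oscillate between the two extremes}\label{sec:consequences}

In this section, constants may depend on the functions under consideration. We say that a
function $g$ \emph{occurs} in dimension $n$ if $g(R)\asymp V_\cC(R)$ for large $R$, for some
Hilbert domain $\cC$ in $\RR^n$. A function $\varphi:[0,+\infty)\to(0,+\infty)$ is
\emph{admissible} if it is convex, non-decreasing and unbounded, and if
$\varphi(R)^ne^{-(n-1)R}$ is non-increasing.

\begin{theorem}\label{thm:convex}\leavevmode
\begin{enumerate}
\item If $\varphi$ is admissible, then $\varphi^n$ occurs in dimension $n$.
\item If $n=2$, every growth function is $\asymp\varphi^2$ on $[1,+\infty)$ for some
admissible $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
A direct integration shows that, uniformly in $s\in[0,+\infty]$ and $R\geq1$,
\begin{equation}\label{eq:diag}
\int_0^RL_s(r)^m\dd r\asymp L_{ms/n}(mR/n)^n .
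\end{equation}

\step{Point 1}
The function $\psi(t):=\varphi(nt/m)$ is convex, with $\psi(t)\gtrsim1+t$, and its right
derivative satisfies $0\leq\psi'\leq\psi$. Let $r\geq0$ be an integer.

If $\psi'(r)\geq\psi(r)/(1+r)$, put $s:=r+1-\psi(r)/\psi'(r)\in[0,r]$ and
$F_r:=\psi(r)L_s/L_s(r)$. On $[s,+\infty)$, the function $F_r$ is the tangent to $\psi$ at $r$,
so $F_r\leq\psi$ there. The inequality extends to $[0,s]$ because $\psi(t)e^{-t}$ is
non-increasing. If instead $\psi'(r)<\psi(r)/(1+r)$, then
$\psi(0)\geq\psi(r)-r\psi'(r)\geq\psi(r)/(1+r)$, and we put $F_r:=L_0$.

In both cases $F_r\lesssim\psi$ and $F_r(r)\gtrsim\psi(r)$. So $\psi^n\asymp\sup_rF_r^n$, and
Lemma~\ref{lem:selection} gives $\psi^n\asymp\int L_s^n\dd\pi(s)$. By \eqref{eq:diag}, we have
$\varphi^n\asymp G_\nu$ on $[1,+\infty)$ for a probability measure $\nu$ carried by the
diagonal, and the Main Theorem applies.

\step{Point 2}
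Let $\nu$ be given by Point~2 of the Main Theorem, and put
$\varphi(R):=\big(\int L_{s/2}(R/2)^2\dd\nu(s)\big)^{1/2}$. This function is convex by
Minkowski's inequality, it is admissible by \eqref{eq:mono}, and $V_\cC\asymp\varphi^2$ by
\eqref{eq:diag}.
\end{proof}

\begin{remark*}
Convexity is a stronger constraint than Theorem~\ref{thm:comparison}. Let $g$ be continuous
and, for a rapidly increasing sequence $(r_i)$, proportional to $R^2$ on each $[r_i,2r_i]$ and
to $e^R$ in between. It satisfies the inequalities of that theorem for $n=2$. But if
$g\asymp\varphi^2$ with $\varphi$ convex, then $\varphi'(r_i)\gtrsim\varphi(r_i)$, whence
$g(2r_i)\gtrsim r_i^2g(r_i)$, which is false. So $g$ does not occur in the plane.
\end{remark*}

\begin{corollary}\label{cor:examples}
Let $n\geq2$.
\begin{enumerate}
\item For every function $\omega$ tending to $+\infty$, there is a Hilbert domain $\cC$ in
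$\RR^n$ with
$$
\liminf_{R\to+\infty}\frac{V_\cC(R)}{\omega(R)R^n}=0\qquad\text{and}\qquad
\limsup_{R\to+\infty}\frac{\omega(R)V_\cC(R)}{e^{(n-1)R}}=+\infty .
$$
This is optimal: $\liminf V_\cC(R)/R^n<+\infty$ forces $V_\cC(R)\asymp R^n$, and
$\limsup V_\cC(R)e^{-(n-1)R}>0$ forces $V_\cC(R)\asymp e^{(n-1)R}$.
\item For all $0\leq\alpha\leq\beta\leq n-1$, there is a Hilbert domain in $\RR^n$ with lower
entropy $\alpha$ and upper entropy $\beta$.
\item Let $g>0$ be such that, for large $R$, the function $g^{1/n}$ is convex or concave and
$g(R)e^{-(n-1)R}$ is monotone. Then $g$ occurs in dimension $n$ if and only if
$R^n\lesssim g(R)\lesssim e^{(n-1)R}$ for large $R$.
\end{enumerate}
\end{corollary}

For instance, $R^n\ln\ln R$, $R^{n+1/2}$, $e^{\sqrt R}$ and $e^{(n-1)R}/\ln R$ all occur.

\begin{proof}
For $0<\beta\leq m$, build $\varphi_\beta$ from $\varphi_\beta(0)=1$ by alternating intervals on
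which $\varphi_\beta'=(\beta/n)\varphi_\beta$ with intervals on which $\varphi_\beta$ continues
along its tangent. This function is admissible. Along an affine piece,
$\varphi_\beta(R)^n/R^n$ stays bounded however far the piece is extended. Along an exponential
piece, $\varphi_\beta(R)^ne^{-\beta R}$ is constant.

\step{Point 1}
Take $\beta=m$, choose each interval long enough in turn, and apply Theorem~\ref{thm:convex}.
Optimality follows from Theorem~\ref{thm:comparison} by letting $R$ tend to infinity along a
suitable sequence. (Its first half is also in \cite{Ver13}.)

\step{Point 2}
If the intervals are long enough, $\frac nR\ln\varphi_\beta(R)$ has lower limit $0$ and upper
limit $\beta$. Put also $\varphi_0(R):=1+mR/n$. It suffices to apply Theorem~\ref{thm:convex} to
the admissible function $\varphi_\beta(R)+e^{\alpha R/n}$.

\step{Point 3}
The bounds are necessary by Theorem~\ref{thm:comparison}. Assume that they hold. If $g^{1/n}$ is
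eventually concave, then $g\asymp\varphi_0^n$. If $g(R)e^{-mR}$ is eventually non-decreasing,
then $g(R)\asymp(e^{mR/n})^n$. In the remaining case, $R\mapsto g(R+R_0)^{1/n}$ is admissible
for $R_0$ large, and $g(R+R_0)\asymp g(R)$. Theorem~\ref{thm:convex} applies in all three cases.
\end{proof}

\end{document}
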